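\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\Ann}{Ann}
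\DeclareMathOperator{\ad}{ad}

\title[Symplectic duality and generalized topological recursion]{Symplectic duality and generalized topological recursion: an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all cases in which symplectic duality preserves generalized topological recursion. The spectral curve has any genus, and there are no assumptions on the meromorphic differentials $dx$ and $dy$, on the key points, or on the shift of $x$ and its $\hbar$-deformation. As an application, we settle the principle proposed by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin for log topological recursion. The shift in that principle is necessarily of rational, trigonometric, or elliptic type. If its poles avoid those of $dx$, the principle holds in every genus for the first two types. For the elliptic type there is a single obstruction. It depends on the choice of $\fA$-cycles and gives a counterexample in genus two.
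\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Topological recursion (TR)~\cite{EO} builds a system of symmetric differentials $\omega^{(g)}_n$ out of a Riemann surface $\Sigma$ with two functions $x$ and $y$. Symplectic duality is an explicit transformation of such systems that accompanies the shift $x\mapsto x^\dag=x+\psi(y)$. It depends on a deformation $\tilde\psi$ of $\psi$ in powers of $\hbar^2$. In applications one knows the recursion on one side of the duality and wants to deduce it on the other. In this paper we find exactly when this is possible.

\subsection{Perspective and results}

We build on two lines of work.
\begin{description}
\item[Versions of the recursion] The formula for the exchange of $x$ and $y$ in TR was proved in~\cite{xy}. Following an observation of Hock~\cite{Hock}, it was extended in~\cite{log} to functions with logarithmic singularities, where TR has to be replaced by log topological recursion (LogTR). Both recursions are special cases of the generalized topological recursion (GenTR) of~\cite{gen}. Its input consists of arbitrary meromorphic $dx$ and $dy$ and a set of so-called key points.
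\item[Symplectic duality] It was introduced in~\cite{BDKS} and studied further in~\cite{maps}. The main theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin in~\cite{sympl} factors it into two $x-y$ dualities and a shift. They deduce that it preserves TR for meromorphic $x,y$ and rational $\psi$ in general position. For LogTR they state the expected result as Principle~6.3, prove it for three families on $\C\mathrm P^1$, and leave higher genus open. Later uses include quantum curves~\cite{HS} and equivariant versions of the recursion~\cite{spin,HLW}.
\end{description}

Our main result, Theorem~\ref{thm:main}, replaces the sufficient conditions of~\cite{sympl} by an explicit necessary and sufficient one, valid for any two sets of GenTR data with the same $dy$. We do not assume that $x^\dag-x$ is a function of $y$. Besides the expected shifts, which are holomorphic functions of $y$ near the zeros of $dy$, there are exactly two exceptional local possibilities: a reflection at a simple zero of $dy$, and a family of shifts at certain poles of $y$ of even order.

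Theorem~\ref{thm:log} specializes the criterion to LogTR and settles the principle. It gives $\tilde\psi$ in closed form whenever it exists, in terms of theta functions in the elliptic case. It also shows that the principle, as stated, fails for two reasons that no other choice of $\tilde\psi$ can repair (Examples~\ref{ex:two} and~\ref{ex:zero}).

The proof encodes the behaviour of a system at a point by the space of operators that annihilate it. This is a version of $W_{1+\infty}$-constraints and of Kac--Schwarz operators~\cite{KS}. That $x-y$ duality acts as a formal Fourier transform is known from~\cite{KP}, and the induced action of both dualities on operators is used in~\cite{HS}. What we add is the description of the full annihilator and the classification of the shifts that preserve it. We do not treat the Bouchard--Eynard recursion in the cases where it differs from GenTR; its $x-y$ duality is studied in~\cite{CH}.

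\subsection{Organization of the paper}
Section~\ref{sec:review} collects the known results that we use, and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:symbols} turns it into a local algebraic problem, which is solved in Section~\ref{sec:local}. Section~\ref{sec:log} deals with LogTR, and Section~\ref{sec:examples} contains examples.

\subsection{Notation}
\begin{itemize}
\item $[u^k]$ takes the coefficient of $u^k$, and $\cS(u)=(e^{u/2}-e^{-u/2})/u$.
\item At a point $q\in\Sigma$ we use a local coordinate $z$ with $z(q)=0$, and we write $x'=dx/dz$, $y'=dy/dz$, $\cO=\C[[z]]$, $K=\C((z))$.
\item The orders of $dx$ and $dy$ at $q$ are $r-1$ and $s-1$, and $c=\res_q dx$. If $s\ge1$, then in local formulas $y$ is normalized by $y(q)=0$.
\item A dagger marks the corresponding objects for the pair $(x^\dag,y)$.
\end{itemize}

\section{Review of the dualities and of generalized topological recursion}\label{sec:review}

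\subsection{\texorpdfstring{$x-y$}{x-y} duality}

Let $\Sigma$ be a compact connected Riemann surface with a choice of $\fA$-cycles, $B$ the normalized Bergman kernel, and $dx,dy$ nonzero meromorphic differentials. A \emph{system} $\omega$ is a collection of symmetric meromorphic $n$-differentials $\omega^{(g)}_n$, $(g,n)\ne(0,1)$, such that $\omega^{(0)}_2=B$ and each stable differential (one with $2g-2+n>0$) has poles only along finitely many divisors $z_i=q$. The system is \emph{regular at $q$} if there are no poles along $z_i=q$. We put $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$, without the $(0,1)$ term.

The extended differentials are
\begin{align}
\Omega_n&=\prod_{i=1}^n\frac{\sqrt{dx_i^+dx_i^-}}{x_i^+-x_i^-}\,\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{e}\int_{z^-_{e(1)}}^{z^+_{e(1)}}\!\!\cdots\int_{z^-_{e(|e|)}}^{z^+_{e(|e|)}}\tilde\omega_{|e|},\\
\bW_n&=\prod_{i=1}^ne^{u_i(\cS(u_i\hbar\partial_{x_i})-1)y_i}\cdot\Omega_n\big|_{x_i^\pm=x_i\pm u_i\hbar/2}.
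\end{align}
The sum is over connected graphs with vertices $1,\dots,n$ and multiedges $e$, whose legs are attached to the vertices $e(1),\dots,e(|e|)$. We have $\tilde\omega_{|e|}=\omega_{|e|}$, except that $dx_1dx_2/(x_1-x_2)^2$ is subtracted if $|e|=2$ and $e(1)=e(2)$. Replacing $x$ by a local coordinate at a vertex does not change $\Omega_n$. Apart from the term $dx_1/(u_1\hbar)$ of $\bW_1$, the coefficient of each power of $\hbar$ in $\bW_n$ is a polynomial in the $u_i$. See~\cite[Section~3.2]{sympl} for these facts.

Let $\bW_n^\circ$ be the restriction of $\bW_n$ to $u_2=\dots=u_n=0$. The definition gives
\begin{equation}\label{eq:low}
[u_1^0]\bW_n^\circ=\omega_n,\qquad
[u_1^1]\bW_2^\circ=\frac{\hbar}{dx_1}\Bigl(\omega_1(z_1)\omega_2(z_1,z_2)+\tfrac12\omega_3(z_1,z_1,z_2)\Bigr).
\end{equation}
The \emph{$x-y$ dual} of $\omega$ is
\begin{equation}\label{eq:xy}
\omega_n^\vee=(-1)^n\prod_{i=1}^n\Bigl(\sum_{k\ge0}\bigl(-d_i\tfrac1{dy_i}\bigr)^k[u_i^k]\Bigr)\bW_n .
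\end{equation}
Its extended differentials $\bW_n^\vee$ are formed with $x$ and $y$ exchanged, and their parameters are called $v_i$.

\begin{theorem}[{\cite[Theorem~3.10]{sympl}}]\label{thm:xy}
The differentials $\omega^\vee$ form a system, the duality is an involution, and for $n\ge2$
\begin{equation}\label{eq:WW}
\bW_n^\vee=(-1)^n\prod_{i=1}^n\Bigl(\sum_{k\ge0}\bigl(-d_i\tfrac1{dy_i}-v_i\tfrac{dx_i}{dy_i}\bigr)^k[u_i^k]\Bigr)\bW_n .
\end{equation}
\end{theorem}

These are local identities, so they also hold when $\Sigma$ is replaced by a disc.

\subsection{Symplectic duality}

A \emph{shift} is a series $\tf=f+\sum_{g\ge1}\hbar^{2g}f_g$ such that $df$ and all $f_g$ are meromorphic on $\Sigma$ and $dx^\dag\coloneqq dx+df\ne0$. The additive constant in $f$ plays no role. The \emph{symplectic dual} $\omega^\dag$ of $\omega$ is the system whose $x-y$ dual with respect to $(x^\dag,y)$ is
\begin{equation}\label{eq:sympl}
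\omega_n^{\dag\vee,(g)}=\omega_n^{\vee,(g)}+\delta_{n,1}f_g\,dy .
\end{equation}
For $\tf=\tilde\psi(y,\hbar)$ this agrees with the original definition by~\cite[Theorem~5.1]{sympl}. Composition of dualities corresponds to addition of shifts. Equation~\eqref{eq:sympl} implies
\begin{equation}\label{eq:Wshift}
\bW_n^{\dag\vee}=\bW_n^\vee\prod_{i=1}^ne^{v_i(\cS(v_i\hbar\partial_{y_i})\tf(z_i)-f(z_i))}.
\end{equation}

\subsection{Generalized topological recursion}

We follow~\cite{gen}. A point is \emph{special} if $r+s\ge1$ and $(r,s)\ne(1,1)$. Choose any set $\cP$ of special points, called the \emph{key points}, and let $\cP^\vee$ be the set of the remaining special points.

\begin{definition}\label{def:gen}
The GenTR system for $(dx,dy,\cP)$ is the unique system that is regular outside $\cP$, whose stable differentials have zero $\fA$-periods, and such that
\begin{equation}\label{eq:gen}
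\sum_{k\ge0}\bigl(-d_1\tfrac1{dy_1}\bigr)^k[u_1^k]\bW_n^\circ\quad\text{is holomorphic at $z_1=q$ for all $n\ge1$}
\end{equation}
for every $q\in\cP$.
\end{definition}

The recursion is also defined on a disc, with $B=dz_1dz_2/(z_1-z_2)^2$ and key point $0$. There the condition on periods is replaced by the condition that the stable differentials equal their principal parts. Changing the sign of $dy$ multiplies $\omega_n$ by $(-1)^n$.

We say that \emph{LogTR is defined} for $(x,y)$ if the zeros of $dx$ are simple and $dy$ is holomorphic and nonzero at them. The points with $(r,s)=(1,0)$ are then called \emph{vital}.

\begin{theorem}[{\cite[Sections~2, 3, and~5]{gen}}]\label{thm:gen}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $x-y$ dual of the GenTR system for $(dx,dy,\cP)$ is the GenTR system for $(dy,dx,\cP^\vee)$.
\item Suppose that LogTR is defined. If $\cP$ consists of the zeros of $dx$, then GenTR is the original TR. If $\cP$ consists of the zeros of $dx$ and the vital points, then GenTR is LogTR.
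\end{enumerate}
\end{theorem}

\section{Compatibility with generalized topological recursion}\label{sec:main}

Fix data $(dx,dy,\cP)$. For $q\in\Sigma$ put
\begin{equation}
\Lambda_q=\sum_{g\ge1}\hbar^{2g}\Lambda_{q,g}\coloneqq\frac cs\Bigl(\frac1{\cS(\hbar\partial_y/c)}-1\Bigr)\log y\qquad\text{if $q\in\cP^\vee$ and $r=0$,}
\end{equation}
and $\Lambda_q=0$ otherwise.

\begin{definition}\label{def:allowed}
A point $q$ is \emph{essential} if $q\in\cP^\vee$ and $(r,s)\ne(0,1)$. Essential points are of three types. A shift is \emph{allowed} at $q$ if, for a suitable additive constant in $f$, it has the form listed for the type of $q$.
\begin{description}[itemsep=3pt]
\item[Type I] $r\le1$ and $s\ge2$. Either $\tf\in\C[[y,\hbar]]$, or
\begin{equation}\label{eq:refl}
s=2,\qquad c\ne0,\qquad \tf\in-c\log y-2\Lambda_q+\C[[y,\hbar]].
\end{equation}
\item[Type II] $r\ge3$ is odd, $s=1-r$, and $\res_qdy=0$. Here $\tf\in y^{-2}\C[[y^{-1},\hbar]]$.
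\item[Type III] All other essential points. Here $\tf=0$.
\end{description}
We call~\eqref{eq:refl} a \emph{reflection}. It requires $r\in\{0,-1\}$ and gives $c^\dag=-c$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\omega$ be the GenTR system for $(dx,dy,\cP)$, let $\tf$ be any shift, and let $\cP^\dag$ be any set of special points for $(dx^\dag,dy)$. The symplectic dual $\omega^\dag$ is the GenTR system for $(dx^\dag,dy,\cP^\dag)$ if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The two sets of data have the same essential points, and $\tf$ is allowed at each of them.
\item At every other point $q$ the forms $(f_g-\Lambda^\dag_{q,g}+\Lambda_{q,g})\,dy$, $g\ge1$, are holomorphic.
\item The forms $f_g\,dy$, $g\ge1$, have zero $\fA$-periods.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (1) implies that the forms in (2) are holomorphic at the essential points too. So for a given $f$ there is only one candidate for $\tf$: the form $f_g\,dy$ must be the normalized differential with the principal parts of $(\Lambda^\dag_{q,g}-\Lambda_{q,g})\,dy$.
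\end{remark}

\begin{remark}
For $r=0$ the reflection is the local form of the known presentation of $x-y$ duality as the symplectic duality with $\psi=\log\theta$~\cite[Section~4.4]{sympl}, near a common simple zero of the two functions.
\end{remark}

\section{Dualities in terms of symbols}\label{sec:symbols}

In this section we work near one point $q$, order by order in $\hbar$. Systems and shifts need only be defined near $q$.

\subsection{Annihilators}

A \emph{symbol} is an element of $K[[\eta,\hbar]]$. We regard it as a function on the formal neighbourhood of the punctured curve in the plane with coordinates $X=x(z)$, $Y=y(z)+\eta$, and we adjoin $\log z$ when necessary. Thus $\partial_Y=\partial_\eta$ and $\partial_X=\partial_x-(\partial_xy)\partial_\eta$. We write $a|_0$ for the value of $a$ at $\eta=0$.

Every $h\in K[[\hbar]]$ has unique extensions $h_x$ and $h_y$ killed by $\partial_Y$ and $\partial_X$, respectively:
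\[
h_x=h,\qquad h_y=\sum_{k\ge0}\partial_y^kh\,\frac{\eta^k}{k!}.
\]
We usually omit the subscript $x$. Every symbol is also a series in $\xi=X-x_y$ with coefficients of the form $h_y$. So the ring of symbols, with its two derivations, is symmetric in $x$ and $y$.

We use the same ring for $(x^\dag,y)$ by putting $X^\dag=X+f_y$. Then $\partial_X$ does not change, $\partial_Y$ is replaced by $\partial_Y^\dag=\partial_Y-(\partial_yf)_y\partial_X$, and
\begin{equation}\label{eq:hdag}
h_{x^\dag}=\sum_{k\ge0}(\partial_{x^\dag}^kh)_y\frac{\xi^k}{k!},\qquad\eta^\dag=Y-y_{x^\dag}.
\end{equation}

\begin{definition}
The \emph{annihilator} $\Ann(\omega)$ of a system at $q$ is the space of symbols $a$ such that
\begin{equation}
\langle a\rangle_n\coloneqq\res_{z_1=q}\sum_{k\ge0}(\partial_Y^ka)|_0(z_1)\,[u_1^k]\bW_n
\end{equation}
vanishes for all $n\ge2$. Here $z_2,\dots,z_n$ are generic points. The space $\Ann(\omega^\vee)$ is defined in the same way, using $\partial_X$ and $\bW_n^\vee$.
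\end{definition}

Define operators on symbols by
\begin{equation}\label{eq:Phi}
D=\sum_{k\ge0}\frac{\hbar^{2k}}{4^k(2k+1)!}(\partial_y^{2k}\tf)_y\,\partial_X^{2k+1},\qquad\Phi=\exp(D-f_y\partial_X).
\end{equation}
The operator $\Phi$ is the identity modulo $\hbar$. It fixes every $h_y$, commutes with multiplication by $h_y$, and satisfies $\Phi(X^\dag)=X+\tf_y$.

\begin{lemma}\label{lem:transport}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item In the definition of $\Ann(\omega)$ one can replace $\bW_n$ by $\bW_n^\circ$.
\item $\Ann(\omega^\vee)=\Ann(\omega)=\Phi(\Ann(\omega^\dag))$.
\item Condition~\eqref{eq:gen} holds if and only if $\omega^\vee$ is regular at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the formula for $\bW_n$, sum first over the multiedges incident to vertex $1$. If they have $l$ legs at other vertices, this sum is $\bW_{l+1}^\circ$, integrated in its last $l$ arguments. Connectedness gives $l\ge1$, and the remaining factors do not depend on $z_1$ and $u_1$.

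(b) We have $\partial_y(a|_0)=(\partial_Ya+\frac{dx}{dy}\partial_Xa)|_0$. Hence integration by parts under the residue turns each factor $-d_1\frac1{dy_1}-v_1\frac{dx_1}{dy_1}$ of~\eqref{eq:WW} into $\partial_Y$ acting on $a$. So the pairing of $a$ with $\bW_n^\vee$ is obtained from $\langle a\rangle_n$ by linear operators in the other variables. This gives $\Ann(\omega)\subset\Ann(\omega^\vee)$, and equality follows by symmetry. By~\eqref{eq:Wshift}, the pairing of $a$ with $\bW_n^{\dag\vee}$ equals that of $\Phi a$ with $\bW_n^\vee$, up to an invertible factor. This gives the second equality.

(c) For $n=1$, condition~\eqref{eq:gen} says that $\omega_1^\vee$ is regular. For $n\ge2$ it says, by (a), that $\cO_y\subset\Ann(\omega)$. By (a), (b), and~\eqref{eq:low}, this means that all $\omega_n^\vee$ with $n\ge2$ are regular.
\end{proof}

\subsection{Regular symbols}

Let $\hat\partial_x=x'^{-1/2}\partial_z\,x'^{-1/2}$ be the Lie derivative of half-differentials along $\partial_x$. The Weyl quantization with $\hat X=x$ and $\hat Y=y+\hbar\hat\partial_x$ is
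\begin{equation}\label{eq:weyl}
\hat a=\sum_{k\ge0}[u^k]\;e^{u\hbar\hat\partial_x/2}\circ\Bigl((\partial_Y^ka)|_0\,e^{u(\cS(u\hbar\partial_x)-1)y}\Bigr)\circ e^{u\hbar\hat\partial_x/2}.
\end{equation}
It takes values in the algebra of series $\sum_{j,k\ge0}\hbar^ja_{jk}(z)(\hbar\partial_z)^k$ with $a_{jk}\in K$. Modulo the ideal generated by $\hbar$, it replaces $p\coloneqq x'\eta$ by $\hbar\partial_z$. Hence it is a bijection. We use the following cases of the Moyal formula~\cite{Moyal}, where $F=\int\tf\,dy$:
\begin{equation}\label{eq:moyal}
[\hat Y,\hat a]=\hbar\,\widehat{\partial_Xa},\qquad\hat Y\hat a+\hat a\hat Y=2\,\widehat{Ya},\qquad[\widehat{F_y},\hat a]=\hbar\,\widehat{Da}.
\end{equation}
Shifting $x$ by $u\hbar/2$ does not change residues. So for any half-differential $\Omega(z^+,z^-)$ with no pole on the diagonal,
\begin{equation}\label{eq:trace}
\res_q\,(\hat a\,\Omega)\big|_{z^+=z^-}=\res_q\sum_k(\partial_Y^ka)|_0\,[u^k]\,e^{u(\cS(u\hbar\partial_x)-1)y}\,\Omega\big|_{x^\pm=x\pm u\hbar/2},
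\end{equation}
where $\hat a$ acts on $z^+$.

We call $a$ and $\hat a$ \emph{regular} if all $a_{jk}$ lie in $\cO$, and we denote the space of regular symbols by $\cA_x$. Its reduction modulo $\hbar$ is $A\coloneqq\C[[z,p]]$. It contains $\cL_x\coloneqq\cO+\cO p$, since $\widehat{hp}=\hbar(h\partial_z+h'/2)$.

\begin{lemma}\label{lem:regular}
If $\omega$ is regular at $q$, then $\Ann(\omega)=\cA_x$. Conversely, if $\cL_x\subset\Ann(\omega)$, then $\omega$ is regular at $q$.
\end{lemma}

\begin{proof}
Let $\omega$ be regular. Using $z$ in place of $x$ at vertex $1$, we see that $\Omega_n$, $n\ge2$, is holomorphic in $(z_1^+,z_1^-)$ near $(q,q)$. So $\cA_x\subset\Ann(\omega)$ by~\eqref{eq:trace}.

Suppose that the inclusion is strict. Subtracting a regular symbol and dividing by a power of $\hbar$, we find $a\in\Ann(\omega)$ with $a\equiv\sum_{k\ge l}a_kp^k\pmod\hbar$ and $a_l\notin\cO$. The leading coefficient $[\hbar^l]\bW^\circ_{l+2}$ is a polynomial in $u_1$ with top term $u_1^l\,dx_1^{-l}\prod_{i=2}^{l+2}B(z_1,z_i)$. Hence
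\[
\res_{z_1=q}a_l(z_1)\,dz_1^{-l}\prod_{i=2}^{l+2}B(z_1,z_i)=0.
\]
The Taylor coefficients of $B(z_1,z_i)$ in $z_1$ have poles of distinct orders at $z_i=q$, so they are linearly independent. Therefore $a_l\in\cO$, a contradiction.

Now let $\cL_x\subset\Ann(\omega)$. By~\eqref{eq:low}, the symbols $h\in\cO$ show that $\omega_n$ is regular for $n\ge2$. The symbols $hp$ then show that $\omega_1(z_1)\omega_2(z_1,z_2)$ is regular at $z_1=q$. For generic $z_2$ the second factor is invertible there, so $\omega_1$ is regular.
\end{proof}

\begin{definition}
A shift is \emph{admissible} at $q$ if $\Phi(\cA_{x^\dag})=\cA_x$.
\end{definition}

Let $\omega$ be any system regular at $q$. By Lemmas~\ref{lem:transport} and~\ref{lem:regular}, the shift is admissible if and only if $\omega^\dag$ is regular at $q$, and also if and only if $\Phi(\cL_{x^\dag})\subset\cA_x$. Compositions and inverses of admissible shifts are admissible.

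\subsection{The degree filtration}

Let $q$ be special. As in~\cite[Section~3]{gen}, it is useful to count degrees. We put
\[
\deg z=\deg dz=1,\quad\deg\log z=0,\quad\deg\eta=s,\quad\deg u=-s,\quad\deg\hbar=r+s.
\]
The degree of a series is the lowest degree of its monomials. The derivations $\partial_X$ and $\partial_Y$ lower it by at most $r$ and $s$. The quantization and its inverse preserve the filtration. A sum of regular symbols whose degrees tend to infinity converges coefficientwise to a regular symbol.

\begin{lemma}\label{lem:one}
Let $\omega$ be regular at $q\in\cP^\vee$. Then $\hbar\,\omega_1^\vee/dy$ has degree at least $r$. If $r\le0$, the expansion of $\hbar\,\omega_1^\vee/dy-\Lambda_q$ in powers of $y^{1/s}$ contains no negative integer powers of $y$.
\end{lemma}

\begin{proof}
Write $\Omega_1$ using $z$ in place of $x$. The series $z^\pm=e^{\pm u\hbar\partial_x/2}z$ have degree $1$, so $\bW_1$ has degree at least $0$. The operator in~\eqref{eq:xy} does not lower the degree. This proves the first claim.

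Let $r\le0$. Integration by parts in~\eqref{eq:xy} gives
\[
\res_qe^{uy}\omega_1^\vee=-\res_qe^{uy}\Bigl(\bW_1-\frac{dx}{u\hbar}\Bigr).
\]
The coefficients of $z^\pm$ are holomorphic, $z^+-z^-$ is $u\hbar/x'$ times a unit, and $y\,dx$ is holomorphic. The form $e^{uy}\bW_1$ is the product of $\sqrt{dz^+dz^-}/(z^+-z^-)$ and an exponential of integrals of holomorphic forms from $z^-$ to $z^+$. These integrals are divisible by $1/x'$, so they do not affect the residue.

If $r=0$, choose $z$ so that $x=c\log z$. Then $\sqrt{dz^+dz^-}/(z^+-z^-)=dx/(u\hbar\,\cS(u\hbar/c))$. If $r<0$, this form is odd in $u\hbar$ and equals $\frac{dx}{u\hbar}(1+O(z^{-2r}))$, so it has the same residue as $dx/(u\hbar)$. Thus $\res_qe^{uy}\hbar\,\omega_1^\vee$ equals $\frac cu\bigl(1-1/\cS(u\hbar/c)\bigr)$ for $r=0$ and vanishes for $r<0$. Since $\res_qe^{uy}\partial_y^{2g}\log y\,dy=-su^{2g-1}$, in both cases it equals $\res_qe^{uy}\Lambda_q\,dy$.
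\end{proof}

\section{Local analysis and proof of the main theorem}\label{sec:local}

We first find the functions of $Y$ that are regular at an essential point, and then the admissible shifts. For $r+s\ge2$ it mostly suffices to work modulo $\hbar$. For $r+s=1$ we need the following facts about one model operator.

\subsection{The model operator}

Let $s\ne0,1$, and put $m=s-1$ and $b=(m-1)/2$. Consider pseudodifferential operators in a variable $t$ with coefficients in $\C[[t-t_0]]$, where $t_0\ne0$. Put $z=-\partial_t$, $E=t\partial_t$, and
\begin{equation}\label{eq:L}
L=z^st+\tfrac s2z^{s-1}=-z^m(E-b)=\pm t^{-m}\upsilon(E),\qquad\upsilon(E)=\frac{(E-b)\,\Gamma(E+1)}{\Gamma(E+1-m)}.
\end{equation}
For $s>0$ this is a Bessel-type operator, and part (a) below is an instance of the usual analysis of operators commuting with those, cf.~\cite{BHY}.

\begin{lemma}\label{lem:bessel}\leavevmode
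\begin{enumerate}[label=\textup{(\alph*)}]
\item A differential operator commuting with $L$ is a linear combination of powers $L^k$ with $k\in\Z$, $ks\ge0$. If $s$ is negative and odd, it is a constant.
\item Let $|m|\ge2$, and let $G$ be a differential operator such that $[L,G]$ is a finite sum $\sum_kL^k\rho_k(E)$, where the $\rho_k$ are rational functions with poles in $b+m\Z$. Then the residues of each $\rho_k$ at these poles add up to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the eigenvalues of $\ad E$ weights. An operator of weight $\alpha$ has the form $t^\alpha\tau(E)$, and it is differential if and only if $\tau$ is a polynomial. We have $\tau(E)t^\alpha=t^\alpha\tau(E+\alpha)$. The image of the divisor of $\upsilon$ in $\C/m\Z$ is $\operatorname{sgn}(m)U+[b]$, where $U$ is the sum of the $|m|$ integer classes.

(a) An operator of order $N$ commuting with $L$ has leading term proportional to $z^Nt^{N/s}$, which has weight $-Nm/s$. So the commuting differential operators of bounded order form a finite-dimensional space on which $\ad E$ has distinct eigenvalues. Take an eigenvector $t^{-\alpha}\tau(E)$ with $\alpha=Nm/s$. Commutation with $L$ means
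\[
\upsilon(E-\alpha)\,\tau(E)=\upsilon(E)\,\tau(E-m).
\]
Hence $\operatorname{sgn}(m)U+[b]$ is invariant under translation by $\alpha$. Its image $m[0]+[b]$ in $\C/\Z$ has no nontrivial translation symmetry, since $m\ne0,-1$. So $\alpha\in\Z$. Then $U$ is invariant, hence so is $[b]$, and $\alpha\in m\Z$. Thus $N=ks$ with $k\in\Z$.

Since the weight determines the order, the eigenvector is a multiple of $L^k$. If $s$ is negative and odd, then $b\notin\Z$. For $k>0$ the operator $L^{-k}=\pm t^{km}\prod_{l=1}^k\upsilon(E+lm)^{-1}$ then has poles at half-integers and is not differential.

(b) The differential operators of bounded order whose commutator with $L$ lies in the span of the $L^k\rho_k(E)$ form a finite-dimensional $\ad E$-invariant space. Let $G_k$ be the component of $G$ of generalized weight $-(k-1)m$, so that $[L,G_k]=L^k\rho_k(E)$. The operator $(\ad E+(k-1)m)G_k$ commutes with $L$ and has the same generalized weight. Comparing leading terms as in (a), we see that it equals $\kappa L^{k-1}$ for a constant $\kappa$. Therefore
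\[
G_k=L^{k-1}\bigl(\kappa\log t+\phi(E)\bigr).
\]
Both $G_k$ and $\kappa L^{k-1}$ are differential operators, so $\phi$ is rational. Computing the commutator gives
\[
\rho_k(E)=\kappa\,\partial_E\log\upsilon(E)+\phi(E)-\phi(E-m).
\]
So the residues of $\rho_k$, summed over each class modulo $m$, form the divisor $\kappa(\operatorname{sgn}(m)U+[b])$. As $|m|\ge2$, the divisor $U$ contains a class other than $[b]$. Hence $\kappa=0$.
\end{proof}

Here is how $L$ arises. Let $r+s=1$ and $s\ne1$. Choose $z$ so that $x'=z^{-s}(1+O(z))$, with $x'=z^{-s}$ if $s\le0$. Write $y=y_0+\gamma\log z$ with $y_0\in K$, and put
\begin{equation}\label{eq:t}
t=x'y_0+\hbar\partial_z,\qquad t_0=(x'y_0)(q),\qquad\text{so that}\quad\hat Y=x'^{-1/2}\,t\,x'^{-1/2}+\gamma\log z .
\end{equation}
We have $[t,z]=\hbar$, $\deg z=\deg\hbar=1$, and $t-t_0-\hbar\partial_z\in z\cO$. So an operator of finite degree can be written uniquely as $\sum\hbar^jz^ig_{ij}(t)$ with $g_{ij}\in\C[[t-t_0]]$, and it is regular if and only if no negative $i$ occurs.

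The part with $i+j=N$ is the \emph{component} of degree $N$. At $\hbar=1$ it becomes a pseudodifferential operator in $t$ of order at most $N$. The components of a regular operator are differential operators. For $s\ne0$ we have $t_0\neq0$, and the lowest component of $\hat Y$ is $L$.

\subsection{Regular functions of \texorpdfstring{$Y$}{Y}}

Put $\cC=\{h\in K[[\hbar]]:h_y\in\cA_x\}$.

\begin{proposition}\label{prop:C}
At an essential point of type \textup{I}, \textup{II}, or \textup{III}, the space $\cC$ equals $\C[[y,\hbar]]$, $\C[[y^{-1},\hbar]]$, or $\C[[\hbar]]$, respectively. If $r+s\ge2$, then for $h\in K$ we also have
\begin{equation}\label{eq:classical}
h_y\in A\quad\Longrightarrow\quad h\in\C[[y]]\ \text{ for type \textup{I},}\qquad h\in\C\ \text{ for type \textup{III}.}
\end{equation}
If $(r,s)=(0,1)$, then $\cO\subset\cC$.
\end{proposition}

\begin{proof}
By~\eqref{eq:moyal}, the quantization of $Y^k$ is $\hat Y^k$. If $r\le1$ and $s\ge1$, then $\hat Y$ is regular, so $\C[[y,\hbar]]\subset\cC$. This includes the last claim. For type II, the function $\sqrt{x'}$ is holomorphic and $x'y$ is a unit. So $\hat Y^{-1}=\sqrt{x'}\,(x'y+\hbar\partial_z)^{-1}\sqrt{x'}$ is regular, and $\C[[y^{-1},\hbar]]\subset\cC$. It remains to prove the reverse inclusions.

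\emph{The case $r+s\ge2$.} It suffices to prove~\eqref{eq:classical} and use induction on the power of $\hbar$. The condition $h_y\in A$ says that $\partial_y^kh/x'^k\in\cO$ for all $k\ge0$.

Let $s\ge1$. If $h$ contained a non-integer power $y^{N/s}$, the order of $\partial_y^kh/x'^k$ would be at most $N-k(r+s-1)$, which is negative for large $k$. So $h\in\C[[y]]$. If moreover $r\ge2$, then all $\partial_y^kh$ with $k\ge1$ vanish at $q$, and $h$ is constant. Let $s\le0$. If $h-h(q)$ had finite order $N$, the order of $\partial_y^kh/x'^k$ would be exactly $N-k(r+s-1)$ for $k\ge1$. So again $h$ is constant.

\emph{The case $r+s=1$, $s\ne0$.} For $h\in\cC$ the operator $T=\widehat{h_y}$ is regular and commutes with $\hat Y$. Its lowest component is described by Lemma~\ref{lem:bessel}(a). Unless $s$ is negative and even and $\gamma\ne0$, we can cancel this component by subtracting from $h$ an element of the asserted space. Iterating proves the claim.

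In the remaining case $\hat Y=L+\gamma\log z$ and $m\le-3$. Suppose that $h\notin\C[[\hbar]]$. After subtracting an element of $\C[[\hbar]]$, the lowest component $T_N$ is a nonconstant polynomial in $L^{-1}$. The component of degree $N$ of the equation $[\hat Y,T]=0$ reads $[L,T_{N-s}]=-\gamma[\log z,T_N]$. From $[L,\log z]=z^m=-L(E-b)^{-1}$ we get
\[
[\log z,L^{-k}]=-L^{-k}\sum_{l=1}^k\frac1{E-b+lm}.
\]
This contradicts Lemma~\ref{lem:bessel}(b).

\emph{The case $(r,s)=(1,0)$.} Here $\hat Y=t+\gamma\log z$ with $\gamma\ne0$, and every component of $T$ commutes with it. A commuting differential operator of order $N$ has leading term proportional to $z^Ne^{Nt/\gamma}$. So $\ad z$ acts on these operators with distinct eigenvalues. An eigenvector is $\tau(z)e^{Nt/\gamma}$ with a polynomial $\tau$, and commutation gives $\tau'/\tau=\gamma\log(1+N/(\gamma z))$. This forces $N=0$.
\end{proof}

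\subsection{Allowed shifts are admissible}

\begin{proposition}\label{prop:suff}
A shift that is allowed at an essential point is admissible there.
\end{proposition}

\begin{proof}
For type III there is nothing to prove. Consider a shift of type I or II that is not a reflection, and take $f(q)=0$. Then $\deg\tf>r$, so $r^\dag=r$, and both $D$ and $f_y\partial_X$ raise the degree. On symbols of finite degree we can therefore write
\[
\Phi=e^DT,\qquad T=e^{-f_y\partial_X}.
\]
The primitive $F=\int\tf\,dy$ lies in $\cC$. By~\eqref{eq:moyal}, $D$ preserves regularity, and hence so does $e^D$.

The operator $T$ is a ring automorphism that preserves the degree and satisfies $T\partial_Y^\dag=\partial_YT$. By~\eqref{eq:hdag}, it takes $h_{x^\dag}$, $h\in K$, to an element of $K$ of the same order as $h$, and it takes $\eta^\dag$ into $\eta+z^s\cO$. Since $r+s\ge1$, it follows that $T(\cL_{x^\dag})\subset\cL_x$. Hence $\Phi(\cL_{x^\dag})\subset\cA_x$.

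Any two reflections differ by a shift of the kind just treated, so it remains to construct one admissible reflection. Let $y=z^2$, $\sigma(z)=-z$, and $x^\dag=-\sigma^*x$. Since $r\ge-1$, we have $f\in-c\log y+\C[[y]]$. Let $\nu$ and $\nu^\dag$ be the GenTR systems on a small disc for $(dy,dx)$ and $(dy,dx^\dag)$, with key point $q$. Then $\nu_n^\dag=(-1)^n\sigma^*\nu_n$, where $\sigma$ acts on all arguments. By Lemma~\ref{lem:transport}(c), the $x-y$ duals of both systems are regular at $q$.

In particular, $\Ann(\nu)=\cA_x$ contains all $Y^k$, $k\ge0$. So for $n\ge2$ the stable differentials of $\nu$ involve only the forms $dz_i/z_i^{2k}$, which change sign under $\sigma$. Hence $\nu_n^\dag=\nu_n$ for $n\ge2$. The two systems are thus related by~\eqref{eq:sympl}, with
\[
f_g\,dy=-\sigma^*\nu_1^{(g)}-\nu_1^{(g)},
\]
and this shift is admissible. By Lemma~\ref{lem:one}, $f_g=-2\Lambda_{q,g}$.
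\end{proof}

\subsection{Admissible shifts are allowed}

\begin{proposition}\label{prop:nec}
Let $q$ be essential for both sets of data. A shift that is admissible at $q$ is allowed there.
\end{proposition}

\begin{proof}
Reduction modulo $\hbar$ gives $A=\C[[z,p]]=\C[[Z,p^\dag]]$, where $Z=z_{x^\dag}$.

\smallskip
\emph{Step 1: $r^\dag=r$.} To first order, both $p$ and $p^\dag$ equal $-y'\xi$. Comparing the expansion $z_y=z+p/(x'y')+O(p^2)$ with its analogue for $x^\dag$, we get
\[
Z=z+\Bigl(\frac1{x'y'}-\frac1{x^{\dag\prime}y'}\Bigr)p+O(p^2).
\]
The coefficient of $p$ must be holomorphic. This gives $r^\dag=r$ if $r+s\ge3$ or $r^\dag+s\ge3$. Otherwise both numbers lie in $\{1,2\}$. They are then equal, because $z_y\in A$ for $r+s=1$ by counting degrees, and $z_y\notin A$ for $r+s=2$ by~\eqref{eq:classical}.

So the type of $q$ is the same for both sets of data. By Proposition~\ref{prop:suff}, from now on we may subtract from $\tf$ any allowed shift that is not a reflection. We may also subtract a reflection once we know that $c^\dag=-c\neq0$ and $s=2$.

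\smallskip
\emph{Step 2: shifts with $f=0$.} Let $f=0$, and let $f_g$ be the first nonzero coefficient of $\tf$. Then $\Phi=1+\hbar^{2g}(f_g)_y\partial_X+\dots$ preserves $\cA_x$, so $(f_g)_y\partial_X$ preserves $A$. Applying it to $z$ and to $p$, and using $\partial_Xp|_0=-y'$, we find that
\begin{equation}\label{eq:fg}
(f_g)_y/x'\in A\qquad\text{and}\qquad f_g\,dy\text{ is holomorphic.}
\end{equation}

\smallskip
\emph{Step 3: the case $r\ge1$.} Here $X\in\cA_x$ and $X^\dag\in\cA_{x^\dag}$. So $\tf_y=\Phi(X^\dag)-X$ is regular, that is, $\tf\in\cC$. For type I this is the claim.

For type II, subtract an allowed shift so that all coefficients of $\tf$ lie in $\C+\C y^{-1}$. The function $y^{-1}$ has order $r-1$, so $f$ is constant by Step 1. Then the second condition in~\eqref{eq:fg} shows that $\tf=0$.

For type III, all coefficients of $\tf$ are constants. A nonzero constant $f_g$ violates the first condition in~\eqref{eq:fg} if $r\ge2$, and the second one if $(r,s)=(1,0)$.

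\smallskip
\emph{Step 4: the case $r\le0$, $r+s\ge2$.} The element $\Pi=x'Y=p+x'y$ lies in the maximal ideal of $A$ and has nonzero linear part, so it is prime. The same holds for $\Pi^\dag=x^{\dag\prime}(Z)Y$. We have
\[
(\partial_yf)_y=\partial_YX^\dag=x'(z)\,x^{\dag\prime}(Z)\,\partial_pZ,\qquad\text{hence}\qquad Y^2(\partial_yf)_y=\Pi\,\Pi^\dag\,\partial_pZ\in A.
\]
By~\eqref{eq:classical}, $\partial_yf\in y^{-2}\C[[y]]$. The pole of $df$ has order at most $1-r<s$, so there is no $y^{-2}$ term. We may thus assume that $f=\kappa\log y$.

Suppose that $\kappa\ne0$, and write $\sim$ for equality up to a unit of $A$. We have
\[
Y\sim z^{1-r}\Pi\sim Z^{1-r}\Pi^\dag\sim\Pi\,\Pi^\dag\partial_pZ .
\]
Unique factorization gives $\Pi^\dag\sim z$ and $\Pi\sim Z$, so $z^{1-r}Z\sim Z^{1-r}z$. Since $z$ does not divide $\Pi$, this forces $r=0$. Setting $p=0$ in $\Pi\sim Z$ gives $s=2$. Taking the residue of $\kappa\,dY/Y=dX^\dag-dX$ along $z=0$ gives $\kappa=-c$.

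So, after subtracting a reflection if necessary, $f=0$. Subtract also the non-negative integer powers of $y$ from the expansions of all $f_g$ in $y^{1/s}$. If $f_g$ is the first nonzero coefficient left, then~\eqref{eq:fg} gives $Y(f_g)_y=\Pi\,(f_g)_y/x'\in A$. So $f_g\in y^{-1}\C[[y]]$. As $f_g\,dy$ is holomorphic, $f_g\in\C[[y]]$, a contradiction.

\smallskip
\emph{Step 5: the case $r<0$, $r+s=1$.} Apply Lemma~\ref{lem:one} to a regular system and to its symplectic dual. It shows that $\deg\tf\ge r$ and that the $f_g$ contain no negative integer powers of $y$. Neither does $f$, since $r>-s$. So we may assume that
\[
\tf=\kappa\log y+\phi,\qquad c^\dag=c+s\kappa,
\]
where $\phi$ contains only non-integer powers of $y$. Suppose that $\tf\ne0$, and let $N\ge r$ be its degree.

The symbol $Y(X-c\log z)$ lies in $\cL_x$, and similarly for $x^\dag$. Applying $\Phi$ to the latter symbol and subtracting the former, we get
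\begin{equation}\label{eq:star}
Y\phi_y+\kappa Y\log(Y/z^s)-c^\dag Y\Delta\in\cA_x,\qquad\Delta\coloneqq\Phi\bigl((\log z)_{x^\dag}\bigr)-\log z .
\end{equation}
By~\eqref{eq:hdag} and~\eqref{eq:Phi}, $\deg\Delta\ge N-r>N$. Let $G$ be the component of degree $N+s$ of the quantization of~\eqref{eq:star}. It is a differential operator, and $\Delta$ does not contribute to it.

If $N\ne0$ or $\kappa=0$, then $G$ is the lowest component of $\widehat{Y\phi_y}$, so it commutes with $L$. By Lemma~\ref{lem:bessel}(a), the lowest part of $y\phi$ is a polynomial in $y$ and $\hbar$, a contradiction. So $N=0$ and $\kappa\ne0$. Now~\eqref{eq:moyal} and~\eqref{eq:L} give
\[
[L,G]=-\frac{s\kappa}2\,(Lz^m+z^mL)=\frac{s\kappa}2\,L^2\Bigl(\frac1{E-b}+\frac1{E-b-m}\Bigr).
\]
By Lemma~\ref{lem:bessel}(b), $m=1$, that is, $(r,s)=(-1,2)$.

It remains to prove that $c^\dag=-c$. Indeed, we can then subtract a reflection to get $\kappa=0$, and we have just seen that this forces $\tf=0$.

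\smallskip
\emph{Step 6: the relation $c^\dag=-c$.} Choose $z$ so that $x=-1/z+c\log z$. In the notation following~\eqref{eq:t}, let $\ell(a)\in\C[[t-t_0]]$ be the coefficient of $\hbar^4z^{-1}$ in $\hat a$. It vanishes on regular symbols and on symbols of degree at least $4$.

Apply~\eqref{eq:trace} to $\Omega=\exp\bigl(\frac1\hbar\int_{z^-}^{z^+}(t\,dz-y\,dx)\bigr)\sqrt{dz^+dz^-}$, with $t$ a scalar. The operator $t$ acts on $\Omega$ by this scalar. Regarding $a$ as a function of $z$ and $Y$, we obtain
\begin{equation}\label{eq:ell}
\ell(a)=[\hbar^4]\res_q\sum_k\partial_Y^ka\big|_{Y=t/x'}\,[u^k]\,e^{t(z^+-z^-)/\hbar-ut/x'}\sqrt{dz^+dz^-}.
\end{equation}
We evaluate $\ell$ on the three terms of~\eqref{eq:star}.

The series $\phi$ involves only even powers of $\hbar$ and odd powers of $y^{1/2}$. Since $N=0$, its degree is at least $1$. The part of $Y\phi_y$ of degree $3$ is a combination of the symbols $\hbar^{2g}Y^{3/2-g}$. So $\ell(Y\phi_y)$ is a combination of half-integer powers of $t$.

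For the second term, only derivatives of order $k\ge4$ occur in~\eqref{eq:ell}. By homogeneity, $\ell\bigl(Y\log(Y/z^2)\bigr)=\lambda c\,t^{-3}$ with an absolute constant $\lambda$.

For the third term, note that $h_{x^\dag}=h+(f_y-f)\,\partial_xh$ to first order in $f$. Together with~\eqref{eq:Phi}, this shows that the part of $Y\Delta$ of degree $3$ is
\[
\kappa\Bigl(zY\log\frac Y{t_0z^2}-\frac{\hbar^2z^3}{12\,Y}-\frac{3\hbar^4z^5}{40\,Y^3}+O(\hbar^6)\Bigr).
\]
On symbols of degree $3$ we may put $c=0$ in~\eqref{eq:ell}, so that $z^\pm=z/(1\mp u\hbar z/2)$. With $\epsilon=(u\hbar z/2)^2$ and $w=utz^2$, the kernel in~\eqref{eq:ell} becomes
\[
\frac{e^{w\epsilon/(1-\epsilon)}}{1-\epsilon}\,dz=\Bigl(1+(1+w)\epsilon+\bigl(1+2w+\tfrac12w^2\bigr)\epsilon^2+\dots\Bigr)dz .
\]
Therefore
\[
\ell(Y\Delta)=\kappa\Bigl(\frac{2-12+12}{16}-\frac{2-6}{48}-\frac3{40}\Bigr)t^{-3}=\frac{2\kappa}{15}\,t^{-3}.
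\]

Distinct powers of $t$ are linearly independent, so~\eqref{eq:star} implies $\lambda c=\frac2{15}c^\dag$. This relation holds in particular for the reflections of Proposition~\ref{prop:suff}, where $c^\dag=-c\ne0$. Hence $\lambda=-\frac2{15}$, and $c^\dag=-c$ in general.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\bar\omega$ be the GenTR system for $(dx^\dag,dy,\cP^\dag)$. By Theorem~\ref{thm:gen}(a), the equality $\omega^\dag=\bar\omega$ means that $\omega^{\dag\vee}$ is the GenTR system for $(dy,dx^\dag,\cP^{\dag\vee})$. By Definition~\ref{def:gen} and Lemma~\ref{lem:transport}(c), this amounts to the vanishing of the $\fA$-periods and one condition at each point $q$:
\[
\omega^\dag\text{ is regular at }q\ \text{ if }q\in\cP^{\dag\vee},\qquad\omega^{\dag\vee}\text{ is regular at }q\ \text{ otherwise.}
\]
The $\fA$-periods of $\omega^\vee$ vanish, so the condition on periods is (3). By Lemma~\ref{lem:regular}, applied on the appropriate side of $x-y$ duality, the condition at $q$ is equivalent to
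\begin{equation}\label{eq:final}
\Ann(\omega^\dag)=\Ann(\bar\omega).
\end{equation}

If $q$ is not essential for $(dx,dy,\cP)$, then the system $\omega_n^{\vee,(g)}-\delta_{n,1}\Lambda_{q,g}\,dy$ is regular at $q$. For $q\notin\cP^\vee$ this follows from Theorem~\ref{thm:gen}(a). For $q\in\cP^\vee$ we have $(r,s)=(0,1)$, and it follows from the last claim of Proposition~\ref{prop:C} and from Lemma~\ref{lem:one}. In particular, $\cO_y\subset\Ann(\omega)$. If $q$ is essential, this inclusion fails by Proposition~\ref{prop:C}. The same statements hold for $\bar\omega$. Since $\Phi$ fixes $\cO_y$, condition~\eqref{eq:final} implies that $q$ is essential for both sets of data or for neither.

If $q$ is essential for both, then~\eqref{eq:final} says that $\tf$ is admissible. By Propositions~\ref{prop:suff} and~\ref{prop:nec}, this means that it is allowed.

If $q$ is essential for neither, subtract $\delta_{n,1}\Lambda^\dag_{q,g}\,dy$ from both $\omega^{\dag\vee}$ and $\bar\omega^\vee$. This changes the two annihilators by the same automorphism and makes the second system regular. By Lemma~\ref{lem:regular}, condition~\eqref{eq:final} holds if and only if the first system becomes regular too. This is condition (2). \qed

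\section{Compatibility with logarithmic topological recursion}\label{sec:log}

\subsection{Functions of a multivalued \texorpdfstring{$y$}{y}}

A difficulty noted in~\cite{sympl} is to say what $\psi(y)$ means when $y$ is multivalued. Let $\cK$ be the field of meromorphic functions on $\Sigma$ that lie in $\C((y))$ at every zero of $dy$.

\begin{proposition}\label{prop:K}
Either $\cK=\C$, or there is a discrete subgroup $\Gamma\subset\C$ with the following properties. The function $y$ defines a holomorphic map $\bar y\colon\Sigma\to C$ to the compactification $C$ of $\C/\Gamma$, and $\cK=\bar y^*\C(C)$.
\end{proposition}

\begin{proof}
If $\cK\ne\C$, then $\cK=\bar y^*\C(C)$ for a nonconstant map $\bar y$ to some compact curve $C$. The field $\cK$ is closed under $\partial_y$, so $dy$ is the pull-back of a meromorphic form $d\theta$ on $C$. If $d\theta$ had a zero, the pull-back of a local parameter at this zero would not lie in $\C((y))$. So $d\theta$ has no zeros. Hence either $C=\C\mathrm P^1$ and $d\theta$ has one double pole or two simple poles, or $C$ is elliptic and $d\theta$ is holomorphic.
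\end{proof}

We call $dy$ \emph{rational}, \emph{trigonometric}, or \emph{elliptic} if $\Gamma$ has rank $0$, $1$, or $2$. In the elliptic case $dy$ is holomorphic, so its $\fA$-periods generate a nonzero subgroup $\Gamma_\fA\subset\Gamma$. In the three cases we put
\[
\vartheta(\theta)=\theta,\qquad\vartheta(\theta)=\sin(\pi\theta/\gamma),\qquad\vartheta(\theta)=\sigma(\theta)\,e^{-\eta_\gamma\theta^2/(2\gamma)}.
\]
In the second formula $\gamma$ generates $\Gamma$. In the third, $\gamma$ is any nonzero element of $\Gamma_\fA$, the functions $\sigma$ and $\zeta$ are those of Weierstrass, and $\eta_\gamma=\zeta(\theta+\gamma)-\zeta(\theta)$.

\subsection{The criterion}

Let $q$ be a point that is not a pole of $dy$. Put $\alpha(q)=1/c$ if $dx$ has a simple pole at $q$, and $\alpha(q)=0$ otherwise. For $g\ge1$ put
\[
\mu_g(q)=\frac{\alpha^\dag(q)^{2g-1}-\alpha(q)^{2g-1}}s,\qquad\lambda_g=[u^{2g}]\frac1{\cS(u)}\ne0.
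\]

\begin{theorem}\label{thm:log}
Suppose that LogTR is defined for $(x,y)$ and for $(x^\dag,y)$, and that $\partial_yf\in\cK$. If $\cK=\C$, the shift $\tf=f$ takes LogTR to LogTR.

Otherwise write $f=\psi(y)$, where $\partial_\theta\psi\in\C(C)$. A deformation of $f$ with all $f_g\in\cK$ that takes LogTR to LogTR exists if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At each zero of $dy$ where $\partial_yf$ has a pole, either the point is non-special for both curves, or $s=2$, $r\in\{0,-1\}$, and $f+c\log y$ is holomorphic.
\item Each $\mu_g$ is constant on the fibres of $\bar y$, and so is a function on $\C/\Gamma$.
\item If $dy$ is elliptic, then $\sum_{a\in\C/\Gamma}\mu_1(a)=0$ or $\Gamma_\fA$ has rank one.
\end{enumerate}
The deformation is then unique, and it equals $\tilde\psi(y)$ with
\begin{equation}\label{eq:psi}
\tilde\psi(\theta)=\psi(\theta)+\sum_{g\ge1}\lambda_g\hbar^{2g}\sum_{a\in\C/\Gamma}\mu_g(a)\,\partial_\theta^{2g}\log\vartheta(\theta-a).
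\end{equation}

If all zeros of $dy$ are special for $(x,y)$, for instance if $dx$ has no poles at them, then every shift that takes LogTR to LogTR has $\partial_yf\in\cK$ and $f_g\in\cK$.
\end{theorem}

\begin{proof}
Take the key points as in Theorem~\ref{thm:gen}(b). The essential points are then the special zeros of $dy$, and they are of type I. So the last claim follows from condition (1) of Theorem~\ref{thm:main}.

The difference $\Lambda^\dag_{q,g}-\Lambda_{q,g}$ vanishes at the poles of $dy$ and equals $\lambda_g\mu_g(q)\,\partial_y^{2g}\log y$ at the other points. At a zero of $dy$ where $\partial_yf$ is holomorphic we have $r^\dag=r$ and $\mu_g=0$. So for $\partial_yf,f_g\in\cK$, conditions (1) and (2) of Theorem~\ref{thm:main} are equivalent to (i) together with the requirement that $f_g\,dy$ has the principal part of $(\Lambda^\dag_{q,g}-\Lambda_{q,g})\,dy$ at every point. If $\cK=\C$, then $df$ is a constant multiple of $dy$ and all $\mu_g$ vanish, so $\tf=f$ satisfies (1)--(3).

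Let $\cK\ne\C$. Then $f_g\,dy$ has to be the pull-back of a form on $C$ that is holomorphic at the added points and has the principal part $\lambda_g\mu_g(q)\,\partial_\theta^{2g}\log(\theta-\bar y(q))\,d\theta$ at $\bar y(q)$. Such forms exist if and only if (ii) holds. They are given by~\eqref{eq:psi}, up to adding a multiple of $d\theta$ in the elliptic case.

It remains to check the periods. The form $\partial_\theta^{2g}\log\vartheta\,d\theta$ is exact on $C$, unless $C$ is elliptic and $g=1$. In that case its period along $\gamma_1\in\Gamma$ is $\eta_{\gamma_1}-\eta_\gamma\gamma_1/\gamma$. By the Legendre relation, this vanishes if and only if $\gamma_1\in\mathbb Q\gamma$. In the elliptic case the period along $\gamma$ therefore shows that no multiple of $d\theta$ may be added, and the other $\fA$-periods vanish if and only if (iii) holds.
\end{proof}

\subsection{The principle}

Principle~6.3 of~\cite{sympl} concerns shifts $f=\psi(y)$ such that $d\psi(y)$ is meromorphic and $\psi$ is regular at the critical values of $y$. It assumes that the zeros of $dx$, $dx^\dag$, and $dy$ are simple and that $dx$ and $dy$ have no common zeros. It predicts that LogTR is preserved for a suitable $\tilde\psi$, which is specified there for $\Sigma=\C\mathrm P^1$. The hypotheses on $\psi$ imply that $\partial_yf\in\cK$ and that (i) holds.

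\begin{corollary}\label{cor:principle}
Let $\Sigma$ have any genus, let $\psi$ be as in the principle, and let LogTR be defined for both curves. Suppose that $\cK\ne\C$ and that all common poles of $dx$ and $d\psi(y)$ are poles of $dy$. Let $a_i$ be the simple poles of $d\psi$ in $\C/\Gamma$, with residues $\beta_i^{-1}$, and put
\[
\tilde\psi(\theta)=\psi(\theta)+\sum_i\frac1{\beta_i}\Bigl(\frac1{\cS(\beta_i\hbar\partial_\theta)}-1\Bigr)\log\vartheta(\theta-a_i).
\]
If $dy$ is rational or trigonometric, this shift takes LogTR to LogTR. If $dy$ is elliptic, it does so if and only if $\sum_i\beta_i=0$ or $\Gamma_\fA$ has rank one.
\end{corollary}

\begin{proof}
We have $\mu_g=\beta_i^{2g-1}$ on the fibre over $a_i$, and $\mu_g=0$ elsewhere.
\end{proof}

For $\Sigma=\C\mathrm P^1$ this is the deformation of~\cite[Section~6.2.1]{sympl}. The assumption on common poles is the one made in Case~I of that paper.

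\section{Examples}\label{sec:examples}

\begin{example}[Failure of the principle in genus two]\label{ex:two}
Let $C=\C/\Gamma$ be an elliptic curve, $a\in C$ a point with $2a\ne0$, and
\[
\psi(\theta)=\log(\wp(\theta)-\wp(a)).
\]
Let $\bar y\colon\Sigma\to C$ be a double cover branched at two points other than $0$ and $\pm a$, and let $dy=\bar y^*d\theta$. Then $\Sigma$ has genus two and $\cK=\bar y^*\C(C)$. Let $dx$ be a holomorphic differential with simple zeros that is not proportional to $dy$. It has no common zeros with $dy$, and hence neither has $dx^\dag$. After a generic rescaling of $dx$, the zeros of $dx^\dag$ are simple. So all hypotheses of the principle hold.

The residues of $d\psi$ are $1,1,-2$, so $\sum\beta_i=3/2$. The kernel of $\bar y_*$ is a symplectic plane in $H_1(\Sigma,\mathbb Q)$. Some rational Lagrangian planes meet it nontrivially and others do not, and each of them is spanned by the $\fA$-cycles of some symplectic basis. In the first case $\Gamma_\fA$ has rank one, and the principle holds. In the second case $\Gamma_\fA$ has rank two. Then, by Theorem~\ref{thm:log}, no deformation of $\psi(y)$ by meromorphic functions on $\Sigma$ takes LogTR to LogTR.
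\end{example}

\begin{example}[Failure of the principle in genus zero]\label{ex:zero}
On $\C\mathrm P^1$ take $x=\log(z-2)$, $y=z+1/z$, and $\psi(\theta)=\log(\theta-5/2)$. The zeros of $dx^\dag$ are the roots of $4z^2-z-2$, and all hypotheses of the principle hold. The points $2$ and $1/2$ lie in one fibre of $y$, but $\mu_1(2)=-1/2$ and $\mu_1(1/2)=1$. So no deformation takes LogTR to LogTR, and the assumption on common poles in Corollary~\ref{cor:principle} cannot be dropped.
\end{example}

\begin{example}[The original recursion in the presence of vital points]
Suppose that $y$ has a vital point and that we use the original TR instead of LogTR. Then this point is essential of type III. By Theorem~\ref{thm:main}, no symplectic duality other than the identity takes this system to a GenTR system for $(dx^\dag,dy)$. In this sense the passage to LogTR advocated in~\cite{log,sympl} is unavoidable.
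\end{example}

\begin{example}[A shift of type II]
On $\C\mathrm P^1$ take $x=z^3$, $y=z^{-2}$, and $\cP=\emptyset$, so that all stable differentials vanish. The only essential point is $0$, and $\tf=y^{-2}$ is allowed there. So the symplectic dual of the trivial system is the GenTR system for $x^\dag=z^3+z^4$, $y=z^{-2}$ with the single key point $-3/4$.
\end{example}

\begin{thebibliography}{ABDKS23b}

\bibitem[ABDKS22]{xy} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{A universal formula for the $x-y$ swap in topological recursion}, arXiv:2212.00320.

\bibitem[ABDKS23a]{maps} \bysame, \emph{Topological recursion, symplectic duality, and generalized fully simple maps}, arXiv:2304.11687.

\bibitem[ABDKS23b]{KP} \bysame, \emph{KP integrability through the $x-y$ swap relation}, arXiv:2309.12176.

\bibitem[ABDKS23c]{log} \bysame, \emph{Log topological recursion through the prism of $x-y$ swap}, arXiv:2312.16950.

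\bibitem[ABDKS24a]{sympl} \bysame, \emph{Symplectic duality via log topological recursion}, arXiv:2405.10720.

\bibitem[ABDKS24b]{gen} \bysame, \emph{Degenerate and irregular topological recursion}, arXiv:2408.02608.

\bibitem[ABDKS26]{spin} \bysame, \emph{Topological recursion for spin enumeration of hypermaps}, arXiv:2610.20464.

\bibitem[BDKS22]{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Symplectic duality for topological recursion}, arXiv:2206.14792.

\bibitem[BHY97]{BHY} B.~Bakalov, E.~Horozov, M.~Yakimov, \emph{Bispectral algebras of commuting ordinary differential operators}, Comm. Math. Phys. 190 (1997), 331--373.

\bibitem[CH26]{CH} N.~K.~Chidambaram, A.~Hock, \emph{Bouchard--Eynard topological recursion: $x$-$y$ duality and integrability}, arXiv:2612.39573.

\bibitem[EO07]{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

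\bibitem[HLW26]{HLW} A.~Hock, J.~Lindner, R.~Wulkenhaar, \emph{Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model}, arXiv:2611.08018.

\bibitem[Hoc23]{Hock} A.~Hock, \emph{$x-y$ duality in topological recursion for exponential variables via quantum dilogarithm}, arXiv:2311.11761.

\bibitem[HS25]{HS} A.~Hock, S.~Shadrin, \emph{Quantum curves in the context of symplectic duality}, arXiv:2504.14924.

\bibitem[KS91]{KS} V.~Kac, A.~Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991), 329--334.

\bibitem[Moy49]{Moyal} J.~E.~Moyal, \emph{Quantum mechanics as a statistical theory}, Proc. Cambridge Philos. Soc. 45 (1949), 99--124.

\end{thebibliography}

\end{document}
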